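\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathcal P(\T^d)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\dw}{\mathbf d_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\inte}{\int_{\T^d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Long time convergence for potential MFG by time dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
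We give a short proof of a theorem of Cardaliaguet and Masoero: once its linear growth is removed, the value function of a second order potential mean field game converges uniformly to a corrector as the horizon tends to infinity. The proof consists in running a trajectory slightly faster and slightly slower, which shows that the value is asymptotically concave in the horizon. It applies to any continuous potential and any bounded terminal cost. We also recover the convergence of optimal trajectories to calibrated curves.
\end{abstract}

\section*{Introduction}

In the mean field games (MFG) of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, an equilibrium is a solution of
\[
\begin{cases}
-\partial_t u-\Delta u+H(x,Du)=F(x,m) & \text{in }(0,T)\times\T^d,\\
-\partial_t m+\Delta m+\dive(mD_pH(x,Du))=0 & \text{in }(0,T)\times\T^d,\\
m(0)=m_0,\quad u(T,x)=G(x,m(T)) & \text{in }\T^d.
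\end{cases}
\]
The game is called potential when $F$ and $G$ are the derivatives of two functions $\cF$ and $\cG$ of the measure. The system is then the optimality condition for
\[
\cU^T(0,m_0)=\inf_{(m,\alpha)}\left\{\int_0^T\Big(\inte H^*(x,\alpha)\,dm(t)+\cF(m(t))\Big)dt+\cG(m(T))\right\},
\]
where $\partial_tm=\Delta m+\dive(m\alpha)$ and $m(0)=m_0$.

For monotone couplings, equilibria become stationary as $T\to+\infty$ \cite{CLLP}. Masoero \cite{M} showed that this can fail without monotonicity, even for minimizers. He also proved that $\cU^T(0,\cdot)/T$ tends to a constant $-\lambda$, and he constructed correctors, which play the role of weak KAM solutions. Cardaliaguet and Masoero then obtained the analogue of Fathi's convergence theorem \cite{Fa}: the function $\cU^T(0,\cdot)+\lambda T$ converges uniformly to a corrector, and optimal trajectories accumulate on calibrated curves \cite[Theorems 5.7 and 5.9]{CM}.

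The difficult point in \cite{CM} is to show that the energy of minimizers tends to $\lambda$. This is done through a duality theorem for closed measures, smooth subsolutions built from an $N$-particle ergodic problem, Bernstein estimates uniform in $N$, a mean field limit theorem and a study of smooth Mather measures. We know of no other proof in the presence of diffusion. For first order equations on the Wasserstein space, Bayraktar and Zitridis \cite{BZ} have recently proved convergence, for some nonconvex Hamiltonians as well, by extending the viscosity method of Barles and Souganidis \cite{BS}.

Theorems \ref{thm.value} and \ref{thm.traj} below are the two convergence theorems of \cite{CM}, under weaker assumptions. Their proofs use none of the tools just listed and no result from \cite{CM} or \cite{M}. In particular, the dual and $N$-particle characterizations of $\lambda$ found in \cite{CM} are not needed, and we do not reprove them.

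The idea is the following. One would like to compare different horizons by changing the speed of a trajectory, but this changes the diffusion coefficient. The change can be absorbed in the control. Indeed, the Fokker--Planck equation can be written as $\partial_tm=\dive(mv)$, with formally $v=\alpha+D\log m$, and then $t\mapsto m(t/r)$ is the trajectory driven by $\alpha+(r^{-1}-1)v$. Differentiating the entropy shows that the $L^2$ norm of $v$ is controlled by that of $\alpha$. If we add the costs for $r=1+h/T$ and $r=1-h/T$, the first order terms cancel and we find, when $m_0$ has a bounded density,
\[
\cU^{T+h}(0,m_0)+\cU^{T-h}(0,m_0)-2\,\cU^T(0,m_0)\le C_{m_0}\frac{h^2}{T}.
\]
So $T\mapsto\cU^T(0,m_0)+\lambda T$ is asymptotically concave. It is also bounded, and a bounded concave function on the whole line is constant. It follows that every limit point is a corrector.

The ingredients are classical. Rescaling time is a usual way to prove semiconcavity in optimal control \cite{CS}, and small changes of speed are central in the proof of Fathi's theorem by Davini and Siconolfi \cite{DS}. Up to its sign, $v$ is Nelson's current velocity \cite{N}, whose square integrability under a finite entropy condition goes back to F\"ollmer \cite{Fo}. The same formulation underlies the study by Conforti and Tamanini \cite{CT} of the Schr\"odinger cost as a function of the horizon. The passage from one stationary limit point to full convergence is as in \cite{Fa,CM}. Our contribution is the observation that the inequality above holds for this problem and is enough to conclude.

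Section \ref{sec.prelim} contains the assumptions and the compactness of $\cU^T(0,\cdot)+\lambda T$. The semiconcavity inequality is proved in Section \ref{sec.dilation} and the two theorems in Section \ref{sec.conv}. The Appendix contains an estimate on optimal drifts, used only for the second theorem.

\section{Setting and preliminary estimates}\label{sec.prelim}

We first describe the control problem. We then show that its value function is equicontinuous and stays at a bounded distance from a linear function of the horizon.

\subsection{Notation and standing assumptions}

Let $\T^d=\R^d/\Z^d$. The set $\Pw$ of Borel probability measures on $\T^d$ is compact for the $2$-Wasserstein distance $\dw$, which defines the same topology as the $1$-Wasserstein distance. We denote by $\rho_t$ the heat kernel of $\T^d$ and we set $\osc\Phi=\sup\Phi-\inf\Phi$.

\medskip
\noindent\textbf{Assumptions.}
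\begin{enumerate}
\item $H:\T^d\times\R^d\to\R$ is of class $C^2$ and, for some $\bar C>0$,
\[
\bar C^{-1}I_d\le D_{pp}H(x,p)\le\bar CI_d,\qquad |D_xH(x,p)|\le\bar C(1+|p|).
\]
\item $\cF:\Pw\to\R$ is continuous and $\cG:\Pw\to\R$ is bounded.
\end{enumerate}
These conditions follow from those of \cite{CM}, where the theorems are stated for $\cG=0$. We let $\omega(\delta)=\sup\{|\cF(m)-\cF(m')|:\dw(m,m')\le\delta\}$. Outside the Appendix, $C$ stands for constants that depend only on $d$, $H$ and upper bounds for $\|\cF\|_\infty$ and $\|\cG\|_\infty$.

The conjugate $H^*(x,a)=\sup_p\{a\cdot p-H(x,p)\}$ satisfies $\bar C^{-1}I_d\le D_{aa}H^*\le\bar CI_d$ and $D_xH^*(x,a)=-D_xH(x,D_aH^*(x,a))$. Hence
\begin{equation}\label{eq.L}
H^*(x,a)\ge C^{-1}|a|^2-C,\qquad |D_xH^*(x,a)|+|D_aH^*(x,a)|\le C(1+|a|).
\end{equation}

Given $m\in C^0([t_1,t_2],\Pw)$, let $L^2_m$ be the space of vector fields that are square integrable for $m(t,dx)\,dt$. The pair $(m,\alpha)$ is \emph{admissible} on $[t_1,t_2]$ if $\alpha\in L^2_m$ and
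\begin{equation}\label{eq.FP}
\partial_tm=\Delta m+\dive(m\alpha)
\end{equation}
in the sense of distributions. Its action is
\[
\cA_{t_1}^{t_2}(m,\alpha)=\int_{t_1}^{t_2}\Big(\inte H^*(x,\alpha(t,x))\,m(t,dx)+\cF(m(t))\Big)dt .
\]
For $t\le T$, $h\ge0$ and bounded $\Phi:\Pw\to\R$, we set
\[
\cU^T(t,m_0)=\inf\big\{\cA_t^T(m,\alpha)+\cG(m(T))\big\},\qquad
S_h\Phi(m_0)=\inf\big\{\cA_0^h(m,\alpha)+\Phi(m(h))\big\},
\]
where both infima are over admissible pairs starting from $m_0$. Admissible pairs can be restricted, concatenated and shifted in time, which gives the dynamic programming principle
\[
S_{h+h'}=S_hS_{h'},\qquad \cU^T(t,\cdot)=S_{T-t}\cG .
\]
The map $S_h$ preserves order and commutes with the addition of constants, so it is nonexpansive for the uniform norm. By \eqref{eq.L} and comparison with the control $\alpha=0$, we have $\|S_h\Phi\|_\infty\le\|\Phi\|_\infty+Ch$. For the same reasons, if $h\ge1$, $\ep\le1$ and $(m,\alpha)$ is $\ep$-optimal for $S_h\Phi(m_0)$, then
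\begin{equation}\label{eq.energy}
\|\alpha\|_{L^2_m}^2\le C(h+\osc\Phi).
\end{equation}

We will use the \emph{superposition principle}: if $(m,\alpha)$ is admissible, there is a filtered probability space carrying a Brownian motion $B$ and a continuous adapted $\T^d$-valued process $X$ such that
\begin{equation}\label{eq.SDE}
dX_t=-\alpha(t,X_t)\,dt+\sqrt2\,dB_t,\qquad X_t\text{ has law }m(t)\text{ for every }t.
\end{equation}
This is \cite[Theorem 2.5]{Tr}. That theorem is stated in Euclidean space for integrable, possibly degenerate coefficients, so it applies after embedding $\T^d$ in $\R^{2d}$.

\subsection{Equicontinuity, the constant $\lambda$ and correctors}

Under stronger assumptions, the next two propositions are essentially due to Masoero \cite{M}. As he does, we compare two initial measures by making one trajectory join the other. Here this is done by a translation, which requires no parabolic estimate.

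\begin{Proposition}\label{prop.equi}
We have $\osc\cU^T(t,\cdot)\le C$ for all $t\le T$. If $t\le T-1$ and $\delta=\dw(m_0,m_0')$, then
\[
|\cU^T(t,m_0)-\cU^T(t,m_0')|\le C\delta+\omega(\delta).
\]
The same holds if $\cF$ also depends continuously on time, with $\|\cF\|_\infty$ and $\omega$ taken uniform in time.
\end{Proposition}

\begin{proof}
Let $t\le T-1$ and $\Phi=\cU^T(t+1,\cdot)$. We relabel $[t,t+1]$ as $[0,1]$, so that $\cU^T(t,\cdot)=S_1\Phi$. Let $(m,\alpha)$ be $\ep$-optimal for $S_1\Phi(m_0)$ and let $X$ be as in \eqref{eq.SDE}. Using an optimal coupling of $m_0$ and $m_0'$, choose a random vector $Z\in[-\frac12,\frac12)^d$, a function of $X_0$ and of an additional independent variable, such that $X_0+Z$ has law $m_0'$ and $\E|Z|^2=\delta^2$. For $s\in[0,1]$, set
\[
X'_s=X_s+(1-s)Z,\qquad A_s=\alpha(s,X_s)+Z,\qquad \alpha'(s,x)=\E[A_s\mid X_s'=x],
\]
and let $m'(s)$ be the law of $X'_s$. Since $dX'_s=-A_s\,ds+\sqrt2\,dB_s$, It\^o's formula shows that $(m',\alpha')$ is admissible. Moreover $m'(0)=m_0'$, $m'(1)=m(1)$ and $\dw(m'(s),m(s))\le\delta$. By Jensen's inequality and \eqref{eq.L},
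\[
\inte H^*(x,\alpha')\,dm'(s)\le\E\,H^*(X'_s,A_s)\le\inte H^*(x,\alpha)\,dm(s)+C\,\E\big[|Z|(1+|\alpha(s,X_s)|)\big].
\]
We integrate in $s$, apply the Cauchy--Schwarz inequality and \eqref{eq.energy}, and let $\ep\to0$. As $m_0$ and $m_0'$ can be exchanged, we get
\begin{equation}\label{eq.onestep}
|\cU^T(t,m_0)-\cU^T(t,m_0')|\le C\delta\,\big(1+\osc\cU^T(t+1,\cdot)\big)^{1/2}+\omega(\delta).
\end{equation}
Since $\delta\le\sqrt d$ and $\omega\le2\|\cF\|_\infty$, Young's inequality gives
\[
\osc\cU^T(t,\cdot)\le\tfrac12\osc\cU^T(t+1,\cdot)+C.
\]
The oscillation is bounded for $t\in[T-1,T]$, hence for all $t\le T$ by backward induction. Inserting this bound in \eqref{eq.onestep} gives the second estimate. The argument involves $\cF$ only through $\|\cF\|_\infty$ and $\omega$, so it covers the time dependent case.
\end{proof}

\begin{Proposition}\label{prop.lambda}
There is a unique $\lambda\in\R$ such that $\|\cU^T(0,\cdot)+\lambda T\|_\infty\le C$ for all $T\ge0$. It does not depend on $\cG$.
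\end{Proposition}

\begin{proof}
As $S_T$ is nonexpansive, we may assume that $\cG=0$. By the semigroup property, $a(T)=\sup S_T0$ is subadditive and $b(T)=\inf S_T0$ is superadditive. Both are bounded in absolute value by $CT$. Fekete's lemma gives $a(T)/T\to\inf_{s>0}a(s)/s$ and $b(T)/T\to\sup_{s>0}b(s)/s$. Since $0\le a-b\le C$ by Proposition \ref{prop.equi}, the two limits have a common value $-\lambda$. Then $b(T)\le-\lambda T\le a(T)$, which proves the bound. Uniqueness is clear.
\end{proof}

We write $\tau_h\Phi=S_h\Phi+\lambda h$. This is again a nonexpansive semigroup. The following notions are those of \cite{M,CM}.

\begin{Definition}
A \emph{corrector} is a continuous function $\chi:\Pw\to\R$ such that $\tau_h\chi=\chi$ for all $h>0$. A pair $(m,\alpha)$, admissible on every compact interval of $\R$, is a \emph{calibrated curve} if, for some corrector $\chi$,
\begin{equation}\label{eq.calib}
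\chi(m(t_1))=\cA_{t_1}^{t_2}(m,\alpha)+\lambda(t_2-t_1)+\chi(m(t_2))\qquad\text{for all }t_1<t_2.
\end{equation}
The \emph{projected Mather set} $\mathcal M$ consists of the positions at time $0$ of calibrated curves.
\end{Definition}

\section{Semiconcavity with respect to the horizon}\label{sec.dilation}

This section contains the main estimate. To prepare for it, we rewrite \eqref{eq.FP} as a continuity equation. The proof combines the usual entropy computation with the duality argument of \cite[Section 8.3]{AGS}.

\begin{Lemma}\label{lem.velocity}
Let $(m,\alpha)$ be admissible on $[0,T]$ and assume that $m(0)$ has a density bounded by $M$. Then there is $v\in L^2_m$ such that
\[
\partial_tm=\dive(mv)\qquad\text{and}\qquad\|v\|^2_{L^2_m}\le\|\alpha\|^2_{L^2_m}+2\log M.
\]
\end{Lemma}

\begin{proof}
Set $m_\ep=\rho_\ep*m$, $w_\ep=\rho_\ep*(\alpha m)$ and $j_\ep=Dm_\ep+w_\ep$, with convolutions in space. The function $m_\ep$ is bounded away from $0$, smooth in $x$ and absolutely continuous in $t$, and $\partial_tm_\ep=\dive j_\ep$. So, for a.e.\ $t$,
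\[
\frac d{dt}\inte m_\ep\log m_\ep=-\inte\frac{Dm_\ep\cdot j_\ep}{m_\ep}=\inte\frac{(w_\ep-j_\ep)\cdot j_\ep}{m_\ep}\le\frac12\inte\frac{|w_\ep|^2-|j_\ep|^2}{m_\ep}.
\]
The entropy $\inte m_\ep\log m_\ep$ is nonnegative, and it is at most $\log M$ at time $0$. By the Cauchy--Schwarz inequality, $|w_\ep|^2/m_\ep\le\rho_\ep*(|\alpha|^2m)$. Therefore
\[
\int_0^T\!\!\inte\frac{|j_\ep|^2}{m_\ep}\le R^2:=\|\alpha\|^2_{L^2_m}+2\log M .
\]
For $\phi\in C_c^\infty((0,T)\times\T^d)$, it follows that
\[
\Big|\iint\partial_t\phi\;m_\ep\Big|=\Big|\iint D\phi\cdot j_\ep\Big|\le R\,\Big(\iint|D\phi|^2m_\ep\Big)^{1/2}.
\]
Letting $\ep\to0$, we see that $D\phi\mapsto\iint\partial_t\phi\,dm$ is a well defined linear form of norm at most $R$ on a subspace of $L^2_m$. The Riesz theorem provides $v$ with $\|v\|_{L^2_m}\le R$ and $\iint\partial_t\phi\,dm=\iint v\cdot D\phi\,dm$ for all $\phi$, as required.
\end{proof}

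\begin{Proposition}\label{prop.concave}
If $m_0$ has a density bounded by $M$, then, for $T\ge1$ and $0<h\le T/2$,
\[
\cU^{T+h}(0,m_0)+\cU^{T-h}(0,m_0)-2\,\cU^T(0,m_0)\le C\,\frac{h^2}{T^2}\,(T+\log M).
\]
\end{Proposition}

\begin{proof}
Let $(m,\alpha)$ be $\ep$-optimal for $\cU^T(0,m_0)$, with $\ep\le1$, and let $v$ be given by Lemma \ref{lem.velocity}. By \eqref{eq.energy}, $\|v\|^2_{L^2_m}\le C(T+\log M)$. For $r>0$ and $t\in[0,rT]$, define
\[
m^r(t)=m(t/r),\qquad\alpha^r(t,x)=\big(\alpha+(r^{-1}-1)v\big)(t/r,x).
\]
Adding $(r^{-1}-1)$ times the equation $\partial_tm=\dive(mv)$ to \eqref{eq.FP}, we get
\[
r^{-1}\partial_tm=\Delta m+\dive\big(m(\alpha+(r^{-1}-1)v)\big).
\]
Thus $(m^r,\alpha^r)$ is admissible on $[0,rT]$, and it has the same endpoints as $m$. A change of variable in time and the bound $D_{aa}H^*\le\bar CI_d$ give
\begin{align*}
\cA_0^{rT}(m^r,\alpha^r)&=r\int_0^T\Big(\inte H^*\big(x,\alpha+(r^{-1}-1)v\big)\,dm(t)+\cF(m(t))\Big)dt\\
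&\le r\,\cA_0^T(m,\alpha)+(1-r)\,\Lambda+\frac{\bar C(1-r)^2}{2r}\,\|v\|^2_{L^2_m},
\end{align*}
where $\Lambda=\iint D_aH^*(x,\alpha)\cdot v\,dm$ is finite by \eqref{eq.L} and does not depend on $r$. We add these inequalities for $r=1+h/T$ and $r=1-h/T$, both of which are at least $1/2$. The terms in $\Lambda$ cancel, and
\[
\cU^{T+h}(0,m_0)+\cU^{T-h}(0,m_0)\le2\big(\cA_0^T(m,\alpha)+\cG(m(T))\big)+2\bar C\,\frac{h^2}{T^2}\,\|v\|^2_{L^2_m}.
\]
The first term on the right is at most $2\,\cU^T(0,m_0)+2\ep$, and $\ep$ is arbitrary.
\end{proof}

\section{The long time limit}\label{sec.conv}

We can now prove the two main results, first for the value function and then for the minimizers.

\subsection{The limit of $\cU^T(0,\cdot)+\lambda T$}

Let $W_T=\cU^T(0,\cdot)+\lambda T$, so that $W_{T+h}=\tau_hW_T$.

\begin{Theorem}\label{thm.value}
As $T\to+\infty$, the function $\cU^T(0,\cdot)+\lambda T$ converges uniformly on $\Pw$ to a corrector $\chi$.
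\end{Theorem}

\begin{proof}
By Propositions \ref{prop.equi} and \ref{prop.lambda}, the family $(W_T)_{T\ge1}$ is bounded and equicontinuous. Hence there is a sequence $T_n\to+\infty$ such that $W_{T_n}$ converges uniformly to a continuous function $\chi$. Fix $h>0$. Since $\tau_h$ is nonexpansive, $W_{T_n+h}$ converges uniformly to $\tau_h\chi$, which is therefore continuous too.

Let $m_0$ have a bounded density. Along a diagonal subsequence, the limit
\[
a_k=\lim_{n}W_{T_n+kh}(m_0)
\]
exists for every $k\in\Z$. The sequence $(a_k)$ is bounded, and Proposition \ref{prop.concave} yields
\[
a_{k+1}+a_{k-1}-2a_k\le0\qquad\text{for all }k\in\Z.
\]
A bounded concave sequence indexed by $\Z$ is constant. So $\tau_h\chi(m_0)=a_1=a_0=\chi(m_0)$. Measures with a bounded density are dense in $\Pw$, hence $\tau_h\chi=\chi$. As $h$ is arbitrary, $\chi$ is a corrector.

Finally, for $T\ge T_n$,
\[
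\|W_T-\chi\|_\infty=\|\tau_{T-T_n}W_{T_n}-\tau_{T-T_n}\chi\|_\infty\le\|W_{T_n}-\chi\|_\infty ,
\]
and the right-hand side tends to $0$ as $n\to+\infty$.
\end{proof}

\subsection{Limits of optimal trajectories}

To obtain uniform convergence of the drifts, we need differentiable costs. Recall that $\cF$ is of class $C^1$, with derivative $F$, if $F$ is continuous on $\T^d\times\Pw$ and
\[
\cF(m')-\cF(m)=\int_0^1\!\!\inte F\big(x,(1-s)m+sm'\big)\,(m'-m)(dx)\,ds\qquad\text{for all }m,m'.
\]
From now on we add the following condition.
\begin{enumerate}
\item[3.] $\cF$ and $\cG$ are of class $C^1$, with derivatives $F$ and $G$, and $F$ is Lipschitz in $x$ uniformly in $m$.
\end{enumerate}
It holds in \cite{CM}, where $D^2_{xx}F$ is bounded and $\cG=0$. The next lemma is proved in the Appendix.

\begin{Lemma}\label{lem.drift}
Let $T\ge2$ and let $(m,\alpha)$ be optimal for $\cU^T(-T,m_0)$. On $[-T,T-2]\times\T^d$, the drift $\alpha$ agrees $m$-a.e.\ with a continuous vector field. This field has a bound $K$ and a modulus of continuity that are independent of $T$, $m_0$ and the minimizer.
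\end{Lemma}

We always use this continuous version of $\alpha$. It is unique because, by \eqref{eq.SDE} and Girsanov's theorem, $m(t)$ has full support for $-T<t\le T-2$.

\begin{Theorem}\label{thm.traj}
Let $(m^T,\alpha^T)$ be optimal for $\cU^T(-T,m_0)$, where $m_0$ may depend on $T$. Every sequence of horizons tending to $+\infty$ has a subsequence along which $m^T\to m$ in $\Pw$, locally uniformly in time, and $\alpha^T\to\alpha$ locally uniformly on $\R\times\T^d$. The limit $(m,\alpha)$ is calibrated by the corrector $\chi$ of Theorem \ref{thm.value}. In particular, $m(t)\in\mathcal M$ for all $t\in\R$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem.drift} and \eqref{eq.SDE},
\[
\dw(m^T(t),m^T(s))\le K|t-s|+(2d\,|t-s|)^{1/2}\qquad\text{for }s,t\in[-T,T-2].
\]
This bound, Lemma \ref{lem.drift} and Ascoli's theorem give the convergent subsequence, and \eqref{eq.FP} passes to the limit. Fix $t_1<t_2$. For large $T$, optimality and dynamic programming give
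\[
W_{T-t_1}(m^T(t_1))=\cA_{t_1}^{t_2}(m^T,\alpha^T)+\lambda(t_2-t_1)+W_{T-t_2}(m^T(t_2)).
\]
By Theorem \ref{thm.value}, this equality becomes \eqref{eq.calib} in the limit. The last assertion holds because time shifts of a calibrated curve are calibrated.
\end{proof}

\section{Appendix}

We prove here the estimate on optimal drifts. The first two steps are the usual derivation of the optimality condition, as in \cite[Proposition 3.1]{BC}. We repeat it because our data are less regular. The uniformity in $T$ comes from Proposition \ref{prop.equi}. Constants may now also depend on $\|F\|_\infty$, $\|G\|_\infty$ and the Lipschitz constant of $F$ in $x$.

\begin{proof}[Proof of Lemma \ref{lem.drift}]
\emph{Step 1: linearization.} Set $f(t,x)=F(x,m(t))$ and $g(x)=G(x,m(T))$. Let $(m',\alpha')$ be admissible on $[-T,T]$ and start from $m_0$. For $\theta\in(0,1)$, the curve $(1-\theta)m+\theta m'$ with flux $(1-\theta)\alpha m+\theta\alpha'm'$ is also admissible. By convexity, its integral of $H^*$ is at most the corresponding convex combination of the two integrals. We compare its cost with the optimal one, divide by $\theta$ and let $\theta\to0$. This shows that $(m,\alpha)$ minimizes
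\[
J(m',\alpha')=\int_{-T}^T\!\inte\big(H^*(x,\alpha')+f\big)\,dm'(t)\,dt+\inte g\,dm'(T).
\]

\emph{Step 2: approximation by feedbacks.} By mollification, choose smooth $f_k$ and $g_k$ that converge uniformly to $f$ and $g$, with $|f_k|+|Df_k|+|g_k|\le C$. Since these data are smooth and $H$ is $C^2$ with quadratic growth, the problem
\[
-\partial_tu_k-\Delta u_k+H(x,Du_k)=f_k,\qquad u_k(T)=g_k,
\]
has a solution in $C^{1,2}([-T,T]\times\T^d)$ \cite[Chapter V, Theorem 8.1]{LSU}. For any $(m',\alpha')$ admissible on $[t,T]$, testing \eqref{eq.FP} with $u_k$ gives
\begin{multline}\label{eq.verif}
\int_t^T\!\!\inte\big(H^*(x,\alpha')+f_k\big)\,dm'(s)\,ds+\inte g_k\,dm'(T)\\
=\inte u_k(t)\,dm'(t)+\int_t^T\!\!\inte\big(H^*(x,\alpha')+H(x,Du_k)-\alpha'\cdot Du_k\big)\,dm'(s)\,ds .
\end{multline}
Let $\alpha_k=D_pH(x,Du_k)$. The last integrand is at least $|\alpha'-\alpha_k|^2/(2\bar C)$ and vanishes when $\alpha'=\alpha_k$. The drift $\alpha_k$ is bounded and Lipschitz in $x$, so it generates an admissible pair from any initial measure. Thus the control problem whose cost is the left-hand side of \eqref{eq.verif} has value function $(t,\mu)\mapsto\inte u_k(t)\,d\mu$. For $t=-T$, this cost differs from $J$ by at most $\ep_k=2T\|f_k-f\|_\infty+\|g_k-g\|_\infty$. By Step 1 and \eqref{eq.verif},
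\begin{equation}\label{eq.approx}
\|\alpha-\alpha_k\|^2_{L^2_m}\le4\bar C\ep_k\longrightarrow0\qquad\text{as }k\to+\infty.
\end{equation}

\emph{Step 3: uniform estimates.} We apply Proposition \ref{prop.equi} to this control problem, whose potential $\mu\mapsto\inte f_k(t)\,d\mu$ has modulus $\omega(\delta)\le C\delta$. Taking Dirac masses as initial measures, we obtain $|Du_k|\le C$ on $[-T,T-1]\times\T^d$. Hence $q_k=f_k-H(x,Du_k)$ satisfies $|q_k|\le C$ on that set. For $t_0\le T-1$ and $t\in[t_0-2,t_0-1]$ with $t\ge-T$, Duhamel's formula reads
\[
Du_k(t)=\rho_{t_0-t}*Du_k(t_0)+\int_t^{t_0}D\rho_{s-t}*q_k(s)\,ds .
\]
The first term is $C$-Lipschitz in $(t,x)$ because $t_0-t\ge1$. The second is a space-time convolution of the bounded function $q_k\mathbf 1_{[-T,t_0]}$ with the fixed kernel $D\rho_s(x)\mathbf 1_{(0,2)}(s)$. This kernel is integrable, since $\|D\rho_s\|_{L^1}\le Cs^{-1/2}$, and translations are continuous in $L^1$. So $Du_k$, and with it $\alpha_k$, has a bound and a modulus of continuity on $[-T,T-2]\times\T^d$ that are independent of $k$, $T$ and $(m,\alpha)$. A subsequence of $(\alpha_k)$ converges uniformly on this set. Its limit has the same bound and modulus, and it equals $\alpha$ $m$-a.e.\ by \eqref{eq.approx}.
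\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{On the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. \textbf{31} (2000).

\bibitem{BZ} E. Bayraktar and A. Zitridis, \emph{Long-time behavior of first-order Hamilton--Jacobi equations in the Wasserstein space}, arXiv:2611.01479 (2026).

\bibitem{BC} A. Briani and P. Cardaliaguet, \emph{Stable solutions in potential mean field game systems}, NoDEA Nonlinear Differential Equations Appl. \textbf{25} (2018); arXiv:1612.01877.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta, \emph{Long time average of mean field games with a nonlocal coupling}, SIAM J. Control Optim. \textbf{51} (2013).

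\bibitem{CM} P. Cardaliaguet and M. Masoero, \emph{Weak KAM theory for potential MFG}, J. Differential Equations \textbf{268} (2020); arXiv:1904.13287, whose numbering we follow.

\bibitem{CT} G. Conforti and L. Tamanini, \emph{A formula for the time derivative of the entropic cost and applications}, J. Funct. Anal. \textbf{280} (2021); arXiv:1912.10555.

\bibitem{DS} A. Davini and A. Siconolfi, \emph{A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. \textbf{38} (2006).

\bibitem{Fa} A. Fathi, \emph{Sur la convergence du semi-groupe de Lax--Oleinik}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{327} (1998).

\bibitem{Fo} H. F\"ollmer, \emph{Time reversal on Wiener space}, in Stochastic processes: mathematics and physics, Lecture Notes in Math. 1158, Springer, 1986.

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006).

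\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007).

\bibitem{M} M. Masoero, \emph{On the long time convergence of potential MFG}, NoDEA Nonlinear Differential Equations Appl. \textbf{26} (2019); arXiv:1807.10710.

\bibitem{N} E. Nelson, \emph{Dynamical theories of Brownian motion}, Princeton University Press, 1967.

\bibitem{Tr} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. \textbf{21} (2016); arXiv:1507.01357.

\end{thebibliography}

\end{document}
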